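\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{{\bar{\QQ}}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Trace}{\operatorname{Trace}}
\newcommand{\symdiff}{\mathbin{\triangle}}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[Exceptional Sets in Families of Maps]
{A Short Proof of the Silverman--Call Theorem on Exceptional Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
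The \emph{exceptional set} of a family of rational maps consists of
the parameters at which the dynamical degree drops. For algebraically
stable 1-parameter families of the maps $[XY,XY+aZ^2,bYZ+cZ^2]$,
Silverman and Call proved that: (1)~the exceptional set has bounded
height; (2)~two exceptional sets with infinite intersection differ by
a finite set. We give a short elementary proof. One application of the
chain rule replaces the birational geometry of the maps, and one
congruence modulo~$p$ replaces the Ihara--Serre--Tate theorem on
torsion points. We also shorten the proof of their estimate for
monomial maps and improve its constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a dominant rational self-map of~$\PP^N$. The degrees of its
iterates are submultiplicative, so its \emph{dynamical degree} may be
written in either of the forms
\begin{equation}
  \label{eqn:delta}
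  \delta(f)=\lim_{n\to\infty}(\deg f^n)^{1/n}
           =\inf_{n\ge1}\,(\deg f^n)^{1/n}.
\end{equation}
One calls $f$ \emph{algebraically stable} when $\delta(f)=\deg f$.

When $f$ depends on a parameter, the dynamical degree can drop at
infinitely many parameter values. Silverman and Call~\cite{SC} asked
whether these values have bounded height, and what happens when two
families share infinitely many of them. Their main theorem answers
both questions for the maps
\begin{equation}
  \label{eqn:fabc}
  f_{a,b,c}\bigl([X,Y,Z]\bigr)=[XY,\;XY+aZ^2,\;bYZ+cZ^2],
\end{equation}
which generalize an example of Xie~\cite{Xie1}. Given non-zero
polynomials $a,b,c\in\Qbar[T]$ with $\delta(f_{a,b,c})=2$
over~$\Qbar(T)$, the \emph{exceptional set} is\footnote{At the
finitely many roots of~$ab$ the specialized map is not dominant. Our
statements and proofs are the same whether or not these roots are
counted as exceptional.}
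\[
  \Ecal(f_{a,b,c})
  =\bigl\{t\in\Qbar:\delta(f_{a(t),b(t),c(t)})<2\bigr\}.
\]
The purpose of this note is to give a simpler proof of that theorem.

\begin{theorem}[{Silverman--Call \cite[Theorem~4]{SC}}]
\label{theorem:main}
Let $f_1$ and $f_2$ be families of the form~\eqref{eqn:fabc}, each
given by three non-zero polynomials in~$\Qbar[T]$ and each having
dynamical degree~$2$ over~$\Qbar(T)$.
\begin{itemize}
\item[(a)] \textup{(Corollary~\ref{corollary:height}):}\enspace
The height is bounded on each set $\Ecal(f_i)$.
\item[(b)] \textup{(Theorem~\ref{theorem:unlikely}):}\enspace
If $\Ecal(f_1)\cap\Ecal(f_2)$ is infinite, then the symmetric
difference $\Ecal(f_1)\symdiff\Ecal(f_2)$ is finite.
\end{itemize}
\end{theorem}

As in~\cite{SC}, the first task is to decide which of the
maps~\eqref{eqn:fabc} are stable. Silverman and Call find the
indeterminacy points and the contracted curves, apply the geometric
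criterion for stability (see~\cite{FS}), and solve a linear recurrence
on the invariant line $X=0$. We keep that line and the $2$-by-$2$
matrix that acts on it. However, we locate the common factors in the
iterates directly from their Jacobian determinants, and we do not need
to solve the recurrence. The outcome is that, up to a finite set, the
exceptional parameters are those at which $\tau=-2-c^2/ab$ has the
form $\zeta+\zeta^{-1}$ for a root of unity~$\zeta$. Part~(a) follows
at once.

The larger saving is in~(b). The proof in~\cite{SC}, which
incorporates a simplification by Xie, lifts a plane curve attached to
the two families to~$\mathbb{G}_m^2$. It then quotes the theorem of
Ihara, Serre, and Tate~\cite{Lang} to recognize a component of the
lift as a torsion translate of a subtorus, and pushes this information
back down. Other short proofs of the quoted theorem have been given by
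Beukers and Smyth~\cite{BS} and by Schmidt~\cite{Schmidt}. Our
observation is that there is no need to recognize the curve at all.
Under the hypothesis of~(b), any relation $R(\tau_1,\tau_2)=0$ with
integer coefficients survives when the $p$'th Chebyshev polynomial is
applied to both arguments, for every large prime~$p$. Fixing a
parameter and letting~$p$ vary then finishes the proof. We do not use
B\'ezout's theorem, the irreducibility of cyclotomic polynomials, or
any estimate for orders or degrees of roots of unity.

\begin{remark}
Playing the Frobenius congruence against an archimedean bound is an
idea of Dobrowolski~\cite{Dob}. Bombieri and Zannier~\cite{BZ} used it
for points of small height on subvarieties of tori; see
also~\cite[Section~4.2]{BG}. Lemma~\ref{lemma:frobenius} is the height
zero case of that device, written in the variable $z+z^{-1}$ and proved
in full. The step that follows it is akin to the familiar principle
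that dynamically related points are preperiodic for the same
parameters; cf.~\cite{DeM}. Beyond basic algebra, the only result that
we quote is the textbook formula for the height of the value of a
rational function, and it is needed only in~(a).
\end{remark}

\begin{remark}
Silverman and Call also conjectured that only finitely many members of
a 1-parameter family can lose a fixed amount of dynamical degree. This
is now a theorem of Xie~\cite{Xie2}. For monomial maps they deduced it
from an explicit lower bound for the dynamical degree. That bound is
independent of Theorem~\ref{theorem:main}, but since its proof can
also be shortened, we treat it at the end.
\end{remark}

The sections are arranged as follows:
\begin{itemize}
\item[\S\ref{section:stability}]
We determine when $f_{a,b,c}$ is stable and deduce
Theorem~\ref{theorem:main}(a).
\item[\S\ref{section:unlikely}]
We prove Theorem~\ref{theorem:main}(b), with an explicit finite set
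containing the symmetric difference.
\item[\S\ref{section:monomial}]
We prove the bound for monomial maps.
\end{itemize}

\section{A Stability Criterion and a Height Bound}
\label{section:stability}

Throughout this section, $K$ is an algebraically closed field of
characteristic~$0$. We regard $\Qbar$ as a subfield of both $K$
and~$\CC$.

\begin{definition}
For $a,b,c\in K$ with $ab\ne0$, put
\[
  M=\begin{pmatrix}0&a\\b&c\end{pmatrix}
  \qquad\text{and}\qquad
  \tau=\frac{(\Trace M)^2}{\det M}-2=-2-\frac{c^2}{ab}.
\]
Also put
\[
  S=\{\zeta+\zeta^{-1}:\text{$\zeta$ is a root of unity}\}.
\]
Thus $S$ is a set of algebraic integers that lies in $[-2,2]$ and is
stable under Galois conjugation.
\end{definition}

\begin{theorem}
\label{theorem:criterion}
If $a,b,c\in K$ and $ab\ne0$, then
\begin{align*}
  \delta(f_{a,b,c})<2
  &\quad\Longleftrightarrow\quad
  \text{$M$ has finite order in $\PGL_2(K)$}\\
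  &\quad\Longleftrightarrow\quad
  \tau\in S\setminus\{2\}.
\end{align*}
\end{theorem}

This is a form of~\cite[Theorem~9]{SC}.\footnote{The statement there
lists the case $\tau=2$, i.e., $c^2+4ab=0$, as unstable, but the end
of the proof there shows that it is stable in characteristic~$0$.}

\begin{corollary}
\label{corollary:height}
If $a,b,c\in\Qbar[T]$ are non-zero and $\delta(f_{a,b,c})=2$, then
$\Ecal(f_{a,b,c})$ has bounded height. If in addition the function
$\tau\in\Qbar(T)$ is constant, then $\Ecal(f_{a,b,c})$ is finite.
\end{corollary}

We work with the polynomial map
\[
  F(X,Y,Z)=(XY,\;XY+aZ^2,\;bYZ+cZ^2).
\]
Its Jacobian determinant is
\[
  \det DF=\det\begin{pmatrix}Y&X&0\\Y&X&2aZ\\0&bZ&bY+2cZ\end{pmatrix}
  =-2abYZ^2,
\]
so in particular $f_{a,b,c}$ is dominant when $ab\ne0$. Stability is
decided by a single orbit of~$F$.

\begin{proposition}
\label{proposition:orbit}
Assume that $ab\ne0$. Then $\delta(f_{a,b,c})<2$ if and only if
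$F^m(0,0,1)=(0,0,0)$ for some $m\ge1$.
\end{proposition}

\begin{proof}
Write $F^n=(X_n,Y_n,Z_n)$ for $n\ge0$. By~\eqref{eqn:delta}, we have
$\delta(f_{a,b,c})<2$ exactly when $X_n,Y_n,Z_n$ have a common
irreducible factor for some~$n$. Since $F(X,0,Z)=Z^2F(0,0,1)$ and
$F(X,Y,0)=XY\cdot(1,1,0)$, homogeneity gives, for all $m\ge1$,
\begin{align}
  F^m(X,0,Z)&=Z^{2^m}\cdot F^m(0,0,1),\label{eqn:Y0}\\
  F^m(X,Y,0)&=(XY)^{2^{m-1}}\cdot(1,1,0).\label{eqn:Z0}
\end{align}
If $F^m(0,0,1)$ vanishes, then \eqref{eqn:Y0} shows that $Y$ divides
$X_m,Y_m,Z_m$.

Conversely, let $P$ be an irreducible common factor of $X_n,Y_n,Z_n$,
and let $k\le n$ be the least index such that $P\mid Y_kZ_k$. The
chain rule yields
\[
  \det DF^k=\prod_{0\le j<k}(-2abY_jZ_j^2)\not\equiv0\pmod P.
\]
On the other hand, $\nabla(PG)\equiv G\,\nabla P\pmod P$ for every
polynomial~$G$, so two coordinates of $F^k$ divisible by~$P$ would
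give two rows of $DF^k$ that are proportional modulo~$P$. Hence $P$
divides only one of $X_k,Y_k,Z_k$. In particular $m:=n-k$ is positive,
and
\[
  F^m(X_k,Y_k,Z_k)\equiv(0,0,0)\pmod P.
\]
If $P\mid Z_k$, then \eqref{eqn:Z0} forces $P\mid X_kY_k$, which is
impossible. So $P\mid Y_k$ and $P\nmid Z_k$, and then \eqref{eqn:Y0}
shows that $F^m(0,0,1)$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:criterion}}]
Let $e_1,e_2$ be the standard basis of~$K^2$. The formula
\[
  F(0,Y,Z)=Z\cdot(0,\;aZ,\;bY+cZ)
\]
shows that $F$ sends $(0,v)$ to zero if $v\in Ke_1$, and to a non-zero
multiple of $(0,Mv)$ otherwise. As $M$ is invertible, the orbit of
$(0,0,1)$ reaches zero if and only if $M^je_2\in Ke_1$ for some
$j\ge0$. Since $Me_1=be_2$, this says that $M^ne_1=\kappa e_1$ for some
$n\ge1$ and $\kappa\in K$. Applying $M$ then gives $M^ne_2=\kappa e_2$
as well, so the condition is that some $M^n$ is scalar. With
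Proposition~\ref{proposition:orbit}, this is the first equivalence.

In characteristic~$0$, the non-scalar matrix $M$ has a scalar power if
and only if the ratio $\rho$ of its eigenvalues is a root of unity
other than~$1$. The second equivalence follows, because
$\tau=\rho+\rho^{-1}$ determines $\rho$ up to inversion.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{corollary:height}}]
For $t\in\Qbar$ with $a(t)b(t)\ne0$, Theorem~\ref{theorem:criterion}
gives
\begin{equation}
  \label{eqn:E}
  t\in\Ecal(f_{a,b,c})
  \quad\Longleftrightarrow\quad
  \tau(t)\in S\setminus\{2\}.
\end{equation}
Applied over the algebraic closure of~$\Qbar(T)$, the same theorem
gives $\tau\notin S\setminus\{2\}$. So if $\tau$ is constant, then
only roots of~$ab$ can be exceptional. If $\tau$ has degree $d\ge1$,
then the absolute logarithmic height satisfies
$h(\tau(t))=d\,h(t)+O(1)$ on~$\PP^1(\Qbar)$;
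see~\cite[Theorem~VIII.5.6]{AEC}. Elements of~$S$ are algebraic
integers with all conjugates in $[-2,2]$, so they have height at most
$\log2$. Thus \eqref{eqn:E} bounds~$h(t)$.
\end{proof}

\section{A Congruence that Controls Unlikely Intersections}
\label{section:unlikely}

We now compare the exceptional sets of two families.

\begin{theorem}
\label{theorem:unlikely}
For $i=1,2$, let $f_i=f_{a_i,b_i,c_i}$, where
$a_i,b_i,c_i\in\Qbar[T]$ are non-zero and $\delta(f_i)=2$. If
$\Ecal(f_1)\cap\Ecal(f_2)$ is infinite, then the polynomial
\[
  \Delta=a_1b_1a_2b_2\,(c_1^2+4a_1b_1)(c_2^2+4a_2b_2)
\]
is non-zero, and it vanishes on $\Ecal(f_1)\symdiff\Ecal(f_2)$.
\end{theorem}

Let $C_p\in\ZZ[x]$ be the Chebyshev polynomial, characterized by
\[
  C_p(z+z^{-1})=z^p+z^{-p}.
\]
This identity shows that $C_p(S)\subseteq S$, and that
$C_p(x)\equiv x^p\pmod p$ when $p$ is prime.

\begin{lemma}
\label{lemma:frobenius}
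Let $R\in\ZZ[x,y]$, and let $p$ be a prime larger than the maximum of
$|R|$ on~$[-2,2]^2$. Then for all $u,v\in S$,
\[
  R(u,v)=0\quad\Longrightarrow\quad R\bigl(C_p(u),C_p(v)\bigr)=0.
\]
\end{lemma}

\begin{proof}
In $\ZZ[x,y]$ we have
\[
  R\bigl(C_p(x),C_p(y)\bigr)\equiv R(x^p,y^p)\equiv R(x,y)^p\pmod p.
\]
So if $R(u,v)=0$, then $\beta=p^{-1}R\bigl(C_p(u),C_p(v)\bigr)$ is an
algebraic integer. Each conjugate of~$\beta$ is a value of $p^{-1}R$
on $S\times S$, and so has absolute value less than~$1$. The norm
of~$\beta$ is therefore~$0$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:unlikely}}]
Let $\tau_i=-2-c_i^2/a_ib_i$. Both exceptional sets are infinite, so
neither $\tau_i$ is constant, by Corollary~\ref{corollary:height}. In
particular $\tau_i\ne2$, so $\Delta\ne0$. On the set
$U=\{t\in\Qbar:\Delta(t)\ne0\}$, the functions $\tau_i$ omit the values
$2$ and~$\infty$, and \eqref{eqn:E} becomes
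\[
  t\in\Ecal(f_i)\quad\Longleftrightarrow\quad\tau_i(t)\in S.
\]

The field $\Qbar(T)$ has transcendence degree~$1$ over~$\QQ$, so there
is a non-zero $R\in\ZZ[x,y]$ with $R(\tau_1,\tau_2)=0$. Take one of
least degree. Then for every $u\in\Qbar$, the polynomial $R(u,y)$ is
non-zero. Otherwise the minimal polynomial $g(x)$ of~$u$ over~$\QQ$
would divide~$R$, and we could cancel it because $g(\tau_1)\ne0$.

Let $p$ be any prime as in Lemma~\ref{lemma:frobenius}. By that lemma,
the rational function $R\bigl(C_p(\tau_1),C_p(\tau_2)\bigr)$ vanishes
on the infinite set $U\cap\Ecal(f_1)\cap\Ecal(f_2)$. Hence
\begin{equation}
  \label{eqn:identity}
  R\bigl(C_p(\tau_1),C_p(\tau_2)\bigr)=0\quad\text{in $\Qbar(T)$.}
\end{equation}

Now fix $t\in U\cap\Ecal(f_1)$. Write $\tau_1(t)=\zeta+\zeta^{-1}$
with $\zeta$ a root of unity, and write $\tau_2(t)=z+z^{-1}$ with
$z\in\Qbar^*$. Evaluating \eqref{eqn:identity} at~$t$ gives
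\[
  R(\zeta^p+\zeta^{-p},\;z^p+z^{-p})=0
  \quad\text{for all large primes $p$.}
\]
As $p$ varies, the first argument takes finitely many values~$u$, and
each $R(u,y)$ has finitely many roots. So $z^p+z^{-p}$, and with
it~$z^p$, takes finitely many values. Thus $z$ is a root of unity, and
$t\in\Ecal(f_2)$. Exchanging the two families, we conclude that
$U\cap\Ecal(f_1)=U\cap\Ecal(f_2)$. This proves
Theorem~\ref{theorem:unlikely}, and with it Theorem~\ref{theorem:main}.
\end{proof}

\section{A Sharper Estimate for Monomial Maps}
\label{section:monomial}

For $A=(a_{ij})\in\Mat_N(\ZZ)$, let $\varphi_A$ be the rational
self-map of~$\PP^N$ whose $i$'th affine coordinate is
$\prod_j x_j^{a_{ij}}$. Then $\varphi_A^n=\varphi_{A^n}$, and
$\varphi_A$ is dominant when $\det A\ne0$.

\begin{proposition}
\label{proposition:monomial}
If $\det A\ne0$, then
\[
  \delta(\varphi_A)\ge\Bigl(\bigl(1+\tfrac1N\bigr)^{1/N}-1\Bigr)
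  \min_{0\le k<N}\frac{\deg(\varphi_A^{k+1})}{\deg(\varphi_A^k)}.
\]
\end{proposition}

By concavity of $x\mapsto(1+x)^{1/N}$, the constant is at least
$(2^{1/N}-1)/N$, which is $2N$ times the constant
in~\cite[Corollary~16]{SC}. The use of the Cayley--Hamilton theorem
below comes from~\cite{SC}. We apply it to the degrees themselves,
which removes the two-sided comparison with a matrix norm and the
formulas of Hasselblatt and Propp used there.

\begin{proof}
For any $B\in\Mat_N(\ZZ)$, singular or not, write
$\varphi_B=[G_0,\dots,G_N]$ with monomials $G_i$ having no common
factor, and let $D(B)$ be their degree. Multiplying two such tuples
coordinate by coordinate adds the matrices, and replacing each $G_i$
by $\prod_{j\ne i}G_j$ changes $B$ to~$-B$. Hence
\begin{equation}
  \label{eqn:D}
  D(B+B')\le D(B)+D(B'),\qquad D(mB)\le N|m|D(B)\quad(m\in\ZZ).
\end{equation}
Also $|b_{ij}|\le D(B)$, since $b_{ij}$ is an exponent in $G_i/G_0$.

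Put $d_n=D(A^n)$ and $\delta=\delta(\varphi_A)$, and let $r$ be the
minimum in the statement. Each eigenvalue $\lambda$ of~$A$ satisfies
$|\lambda|^n\le Nd_n$ for all~$n$, so $|\lambda|\le\delta$. The
Cayley--Hamilton theorem thus gives $A^N=\sum_{j=1}^N m_jA^{N-j}$ with
integers $m_j$ satisfying $|m_j|\le\binom Nj\delta^j$. Therefore
\begin{align*}
  d_N&\le N\sum_{j=1}^N\binom Nj\delta^jd_{N-j}
     &&\text{by \eqref{eqn:D},}\\
     &\le Nd_N\bigl((1+\delta/r)^N-1\bigr)
     &&\text{because $d_{N-j}\le r^{-j}d_N$.}
\end{align*}
Dividing by $Nd_N$ and solving for $\delta/r$ gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
F.~Beukers and C.~J. Smyth, Cyclotomic points on curves, in
\emph{Number Theory for the Millennium~I}, A~K~Peters, 2002, 67--85.

\bibitem{BG}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine Geometry},
Cambridge University Press, 2006.

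\bibitem{BZ}
E.~Bombieri and U.~Zannier, Algebraic points on subvarieties of
$\mathbb{G}_m^n$, \emph{Internat. Math. Res. Notices} (1995), no.~7,
333--347.

\bibitem{DeM}
L.~DeMarco, Bifurcations, intersections, and heights, \emph{Algebra
Number Theory} \textbf{10} (2016), 1031--1056; arXiv:1412.2708.

\bibitem{Dob}
E.~Dobrowolski, On a question of Lehmer and the number of irreducible
factors of a polynomial, \emph{Acta Arith.} \textbf{34} (1979),
391--401.

\bibitem{FS}
J.~E. Forn{\ae}ss and N.~Sibony, Complex dynamics in higher
dimension~II, in \emph{Modern Methods in Complex Analysis}, Ann. of
Math. Stud.~137, Princeton University Press, 1995, 135--182.

\bibitem{Lang}
S.~Lang, Division points on curves, \emph{Ann. Mat. Pura Appl.}
\textbf{70} (1965), 229--234.

\bibitem{Schmidt}
H.~Schmidt, A short note on Manin--Mumford, \emph{Int. J. Number
Theory} \textbf{19} (2023); arXiv:2003.01689.

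\bibitem{AEC}
J.~H. Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed.,
Graduate Texts in Mathematics~106, Springer, 2009.

\bibitem{SC}
J.~H. Silverman and G.~S. Call, Degeneration of dynamical degrees in
families of maps, \emph{Acta Arith.} \textbf{184} (2018), 101--116.
Numbering refers to the expanded version, arXiv:1609.02119.

\bibitem{Xie1}
J.~Xie, Periodic points of birational transformations on projective
surfaces, \emph{Duke Math. J.} \textbf{164} (2015), 903--932;
arXiv:1106.1825.

\bibitem{Xie2}
J.~Xie, Algebraic dynamics and recursive inequalities,
arXiv:2402.12678.

\end{thebibliography}

\end{document}
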